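\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\ot}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Operator linearity beyond separable kernels]{Operator linearity of Volterra integral equations beyond separable kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}


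\begin{abstract}
Guo, Gustavson and Li showed that Volterra integral equations with separable kernels $k(x)h(t)$, with $k$ zero free, can be rewritten in terms of iterated integrals. This paper gives necessary and sufficient conditions for such a rewriting. First consider finitely many Volterra operators with continuous kernels on a compact interval, with no subinterval ignored by all of them. We prove that all their equations can be rewritten if and only if, over the continuous functions, they generate the same operator algebra as a family of matching Rota-Baxter integral operators. For a single analytic kernel the condition becomes explicit: the kernel has finite rank and is divisible by its diagonal $K(t,t)$. A similar statement holds for finite families. This covers nonseparable kernels such as $1+x-t$ and $\cos(x-t)$. We also prove a converse to the theorem on separable kernels, and give examples showing the need for the hypotheses.
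\end{abstract}

\subjclass[2020]{45D05, 45P05, 17B38, 12H05, 39B22}

\keywords{Volterra operator, integral equation, iterated integral, operator linearity, Rota-Baxter algebra, kernel of finite rank}

\maketitle

\tableofcontents

\allowdisplaybreaks

\section{Introduction}

This paper studies when the integral equations built from a family of Volterra operators can all be rewritten as linear combinations of iterated integrals of the same operators. We call such a family linearizable. Guo, Gustavson and Li~\cite[Theorem~4.6]{GGL} proved that separable kernels $k(x)h(t)$ with $k$ zero free have this property. Here we obtain
\begin{enumerate}
\item a necessary and sufficient condition for a finite family of continuous kernels of full support on a compact interval to be linearizable. The condition says that the rewriting always comes from matching Rota-Baxter operators by a change of generators;
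\item an explicit classification for analytic kernels, which produces linearizable kernels of every finite rank;
\item a converse to the theorem in~\cite{GGL}. For a single kernel of full support, the stronger normal form given there exists only if the kernel is $k(x)h(t)$ with $k$ zero free.
\end{enumerate}

\subsection{Background of operator linearity}
\subsubsection{Analytic aspect}
For the Volterra operators
\begin{equation}\label{eq:volterra}
P_K(f)(x):=\int_a^xK(x,t)f(t)\,dt,
\end{equation}
a product $P_K(f)P_K(g)$ is a double integral with kernel $K(x,t)K(x,s)$, while the iterated integral $P_K(fP_K(g))$ has kernel $K(x,t)K(t,s)$. When $K$ depends only on its second variable the two agree. Cutting the square of integration into two triangles then gives the shuffle relations of Chen and Ree~\cite{Ch,Re}.

For general kernels, shuffle identities were recently obtained by Ali, Feng and Tindel~\cite{AFT} and by Cuchiero, Hager, Pachschw\"oll and Pelizzari~\cite{CHPP} in the study of Volterra signatures. These works enlarge the class of iterated integrals, by allowing more general patterns for the arguments of the kernels. Our question is when no enlargement is needed. The answer involves kernels of finite rank, which also govern the existence of finite dimensional realizations in control theory~\cite{Br}.

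\subsubsection{Algebraic aspect}
A kernel that depends only on $t$ is called {\bf phantom} in~\cite{GGL}. Operators with phantom kernels satisfy the matching Rota-Baxter identity~\cite{ZGG} of weight zero,
\begin{equation}\label{eq:mrb}
P_\alpha(f)P_\beta(g)=P_\alpha(fP_\beta(g))+P_\beta(P_\alpha(f)g).
\end{equation}
The theorem in~\cite{GGL} was derived from a twisted form of this identity. Gustavson and Rosen~\cite{GR} then made the reduction algorithmic, and the sequel~\cite{GGL2} treated separable kernels by generalized Reynolds identities and a complete shuffle product. All three papers obtain their reductions for kernels of rank one. We do not know of an earlier necessary condition, or of an earlier reduction theorem for nonseparable kernels that uses only the given operators.

\subsection{Linearizable families and their classification}
In Section~\ref{sec:ker} we attach to a family $K_\Omega=(K_\omega\,|\,\omega\in\Omega)$ its kernel algebra, which consists of the kernels of the operators obtained from the $P_{K_\omega}$ by composing them with each other and with multiplications by continuous functions. Linearizability is a functional equation in this algebra (Proposition~\ref{pp:crit}). The equation holds if the family is of Rota-Baxter type, meaning that it has the same kernel algebra as the family of phantom kernels $K_\omega(t,t)$.

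In Section~\ref{sec:cont} we prove the converse for finite families of full support on a compact interval (Theorem~\ref{thm:main}). Only continuity of the kernels is assumed, and most of the work goes into showing that they have finite rank. The characterization of separable kernels follows in Theorem~\ref{thm:sep}.

In Section~\ref{sec:an} we decide which analytic families are of Rota-Baxter type (Theorem~\ref{thm:an}). In particular, a nonzero analytic kernel on $I^2$ is linearizable on every compact subinterval of $I$ with endpoint $a$ if and only if
\[
K(x,t)=K(t,t)\sum_{i=1}^rk_i(x)l_i(t)
\]
for some analytic functions $k_i$ and $l_i$. It is then linearizable on the whole open interval $I$, provided that the zeros of $K(t,t)$ have bounded order. The closing examples show that this explicit criterion fails for smooth kernels, and that the hypotheses of bounded order, full support and finiteness cannot be omitted. Outside these hypotheses we do not claim a classification beyond Proposition~\ref{pp:crit}.

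\smallskip

\noindent
{\bf Notations.} Functions are real valued, analytic means real analytic, and tensor products are algebraic and over $\RR$, unless stated otherwise. We identify $u\ot v$ with the function $u(x)v(t)$. The {\bf rows} and {\bf columns} of a function $F$ of two variables are the functions $F(x,\cdot)$ and $F(\cdot,t)$. A finite dimensional space of functions on a set has a basis $(w_j)$ for which there are points $s_j$ with $w_j(s_k)=\delta_{jk}$. We call it a {\bf basis with nodes} $s_j$. Then $w=\sum_jw(s_j)w_j$ for every $w$ in the space.

\section{Kernel algebras and operator linearity}
\label{sec:ker}

In this section we recall the notions that we need from~\cite{GGL} and translate operator linearity into a property of kernels.

Let $J$ be either an open interval containing $a$, or a nondegenerate compact interval with $a$ as an endpoint. Denote
\[
A:=C(J),\qquad T:=\{(x,t)\in J^2\,|\,a\le t\le x\text{ or }x\le t\le a\}.
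\]
A {\bf kernel} is an element $F$ of $C(T)$. It defines an operator $P_F$ on $A$ by Eq.~\eqref{eq:volterra}. We have $P_FP_G=P_{F*G}$ for Volterra's composition
\[
(F*G)(x,s):=\int_s^xF(x,t)G(t,s)\,dt.
\]
For an ideal $N$ of $A$, let $A\bt N$ be the space of restrictions to $T$ of elements of $A\ot N$. It is closed under composition, because
\begin{equation}\label{eq:comp}
(u_1\ot v_1)*(u_2\ot v_2)=u_1\Phi\ot v_2-u_1\ot\Phi v_2,\quad\text{where }\Phi'=v_1u_2.
\end{equation}
The kernels in $A\bt A$ are said to have {\bf finite rank}.

\begin{defn}\label{de:ker}
Let $K_\Omega=(K_\omega\,|\,\omega\in\Omega)$ be a family of kernels.
\begin{enumerate}
\item Its {\bf kernel algebra} $\cK$ is the smallest subspace of $C(T)$ that contains all $K_\omega$ and is closed under $*$ and under pointwise multiplication by $A\ot A$.
\item Its {\bf diagonal ideal} $H\subseteq A$ is generated by the functions $h_\omega(t):=K_\omega(t,t)$.
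\item The family is of {\bf Rota-Baxter type} if $\cK=A\bt H$.
\item The family has {\bf full support} if there is no nonempty open interval $J'\subseteq J$ such that all $K_\omega$ vanish on $\{(x,t)\in T\,|\,t\in J'\}$.
\end{enumerate}
\end{defn}

Note that $A\bt H$ is the kernel algebra of the phantom kernels $1\ot h_\omega$, whose operators satisfy Eq.~\eqref{eq:mrb}. Also, every $F\in\cK$ has the form
\begin{equation}\label{eq:form}
F=\sum_\omega R_\omega K_\omega+\sum_jF_j*G_j,\qquad R_\omega\in A\ot A,\quad F_j,G_j\in\cK,
\end{equation}
with finite sums. Hence $H$ is the set of diagonals $F(t,t)$ of the elements $F\in\cK$.

Let $Y$ be a set of unknowns and write $P_\omega:=P_{K_\omega}$. An {\bf integral polynomial} is a finite expression formed from $A[Y]$ by sums, products and the operators $P_\omega$. Two integral polynomials are {\bf equivalent} if they take the same value under every substitution $Y\to A$. This is the equivalence of~\cite[Section~3]{GGL}, where these expressions are constructed as a free operated algebra.

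\begin{defn}\label{de:lin}
\begin{enumerate}
\item An integral polynomial is {\bf operator linear}~\cite{GGL} if it is a sum of iterated integrals
\begin{equation}\label{eq:iter}
c_0P_{\omega_1}\big(c_1P_{\omega_2}(c_2\cdots P_{\omega_n}(c_n)\cdots)\big),\qquad c_i\in A[Y],\ n\ge0.
\end{equation}
It is {\bf strictly operator linear} if in each term $c_1,\dots,c_n$ can be taken in the ideal generated by $Y$.
\item The family $K_\Omega$ is {\bf linearizable} (resp. {\bf strictly linearizable}) on $J$ if, for every $Y$, each integral polynomial is equivalent to an operator linear (resp. strictly operator linear) one.
\end{enumerate}
\end{defn}

\begin{prop}\label{pp:crit}
\begin{enumerate}
\item\label{it:crit1} A family $K_\Omega$ is linearizable if and only if, for all $F,G\in\cK$, there are finitely many $F_i,G_i\in\cK$ such that
\begin{equation}\label{eq:crit}
F(x,t)G(x,s)=\sum_iF_i(x,t)G_i(t,s)\quad\text{whenever }(x,t),(t,s)\in T.
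\end{equation}
\item\label{it:crit2} It is strictly linearizable if and only if it is linearizable and $\cK=\sum_\omega(A\ot A)K_\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
\eqref{it:crit1} Suppose that $P_F(y)P_G(z)$ is equivalent to an operator linear polynomial. Substitute scalar multiples of $f,g\in A$ for $y,z$, and zero for the other unknowns. Comparing the terms that are bilinear in the two scalars gives
\begin{align*}
P_F(f)P_G(g)={}&ufg+fP_{E_1}(g)+gP_{E_2}(f)+P_{E_3}(fg)\\
&+\sum_iP_{F_i}(fP_{G_i}(g))+\sum_jP_{F'_j}(gP_{G'_j}(f)),
\end{align*}
with $u\in A$ and with all kernels in $\cK$ and independent of $f,g$. Let $a,s,t,x$ be strictly monotone, and let $f$ and $g$ be nonnegative bump functions of integral one concentrating at $t$ and $s$ respectively. At the point $x$, all terms on the right vanish except the sum over $i$. In the limit we obtain Eq.~\eqref{eq:crit}, which extends to the remaining triples by continuity.

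Conversely, cut the square of integration of $P_F(f)P_G(g)$ into two triangles, and apply Eq.~\eqref{eq:crit} to the pairs $(F,G)$ and $(G,F)$. This gives
\[
P_F(f)P_G(g)=\sum_iP_{F_i}(fP_{G_i}(g))+\sum_jP_{F'_j}(gP_{G'_j}(f)).
\]
Consider the expressions~\eqref{eq:iter} with arbitrary operators $P_F$, $F\in\cK$, in place of the $P_\omega$. Each of them expands to an operator linear polynomial. By the last identity and induction on the sum of the lengths, their span is closed under products up to equivalence. It contains $A[Y]$ and is stable under all $P_\omega$. So it represents every integral polynomial.

\eqref{it:crit2} Suppose that $P_F(y)$ is equivalent to a strictly operator linear polynomial. The terms of degree one give $P_F(f)=uf+P_E(f)$ with $u\in A$ and $E\in\sum_\omega(A\ot A)K_\omega$, and bump functions show that $F=E$.

For the converse, split each $c_i$ in Eq.~\eqref{eq:iter} into its constant term and the rest. Evaluate any innermost part that contains no unknown. Then merge each string of operators separated only by elements of $A$ into a single $P_F$, and expand $F$ in $\sum_\omega(A\ot A)K_\omega$.
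\end{proof}

Continuous functions on a compact subinterval extend to $J$. So both properties in the proposition pass from $J$ to its compact subintervals with endpoint $a$.

\begin{coro}\label{co:rb}
Every family of Rota-Baxter type is linearizable.
\end{coro}

\begin{proof}
It suffices to check Eq.~\eqref{eq:crit} for $G=u\ot v$ with $v\in H$. Take $F_1=(u\ot1)F$ and $G_1=1\ot v$.
\end{proof}

\begin{exam}\label{ex:sep}
Let $K_\omega=k_\omega\ot g_\omega$ with all $k_\omega$ zero free. Then $\sum_\omega(A\ot A)K_\omega=A\bt H$, which is closed under $*$ and so equals $\cK$. Hence the family is strictly linearizable. This recovers~\cite[Theorem~4.6]{GGL}.
\end{exam}

\section{Continuous kernels and families of Rota-Baxter type}
\label{sec:cont}

We now prove the converse of Corollary~\ref{co:rb}. After a reflection if necessary, a compact interval $J$ has the form $[a,b]$. In Sections~\ref{ss:diag} and~\ref{ss:rank}, $K_\Omega$ denotes a finite linearizable family on $J=[a,b]$.

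\subsection{Behavior near the diagonal}
\label{ss:diag}

Denote
\[
\mu:=\Big(\sum_\omega h_\omega^2\Big)^{1/2},\qquad U:=\{t\in J\,|\,\mu(t)>0\},\qquad \bar F(x,t):=\frac{F(x,t)}{\mu(t)}\quad(t\in U).
\]

\begin{lemma}\label{lem:diag}
Let $F\in\cK$.
\begin{enumerate}
\item\label{it:dom} There is a constant $C$ with $|F(x,t)|\le C\mu(t)$ on $T$.
\item\label{it:near} We have $\bar F(x,t)-\bar F(t,t)\to0$ as $x-t\to0$, uniformly for $t\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:dom} Let $m(t):=\max_\omega\max_{x\ge t}|K_\omega(x,t)|$. The kernels bounded by a multiple of $m(t)$ are closed under the operations defining $\cK$, so they include all of $\cK$. Taking $s=t$ in Eq.~\eqref{eq:crit} gives
\begin{equation}\label{eq:square}
K_\omega(x,t)^2=\sum_iF_i(x,t)G_i(t,t).
\end{equation}
The functions $G_i(t,t)$ lie in $H$ and so are $O(\mu(t))$. Thus $m^2\le Cm\mu$, and $m\le C\mu$.

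\eqref{it:near} By~\eqref{it:dom}, a composition of two elements of $\cK$ is $O((x-t)\mu(t))$. So Eq.~\eqref{eq:form} gives
\[
\bar F(x,t)=\sum_\omega R_\omega(t,t)\bar K_\omega(x,t)+o(1)
\]
uniformly as $x-t\to0$. It therefore suffices to treat the bounded vector $\bar K:=(\bar K_\omega)\in\RR^\Omega$. Applying the same formula to the $F_i$ in Eq.~\eqref{eq:square}, we find bounded functions $c_{\omega\nu}$ on $U$ with
\[
\bar K_\omega(x,t)^2=\sum_\nu c_{\omega\nu}(t)\bar K_\nu(x,t)+o(1).
\]
Suppose that $|\bar K(x_k,t_k)-\bar K(t_k,t_k)|\ge\vep>0$ while $x_k-t_k\to0$. We may assume that $\bar K(t_k,t_k)\to\xi^0$ and $c_{\omega\nu}(t_k)\to c^0_{\omega\nu}$. For each $r\in[0,\vep]$, there are points $x'_k\in[t_k,x_k]$ with $|\bar K(x'_k,t_k)-\bar K(t_k,t_k)|=r$. A limit point $\xi$ of $\bar K(x'_k,t_k)$ satisfies $|\xi-\xi^0|=r$ and
\[
\xi_\omega^2=\sum_\nu c^0_{\omega\nu}\xi_\nu\quad\text{for all }\omega\in\Omega.
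\]
So this system has infinitely many solutions. But its coordinate ring is spanned by the square free monomials and hence is finite dimensional, a contradiction.
\end{proof}

From here until the end of Section~\ref{ss:rank}, we also assume that $K_\Omega$ has full support. By Lemma~\ref{lem:diag}.\eqref{it:dom}, this means that $U$ is dense in $J$. For $t\in U$, put
\[
\theta_\omega(t):=\frac{h_\omega(t)}{\mu(t)},\qquad\Lambda(x,t):=\sum_\omega\bar K_\omega(x,t)\theta_\omega(t).
\]
Then $\Lambda(t,t)=1$, and we can fix $\delta>0$ such that $\Lambda(x,t)\ge1/2$ for $0\le x-t\le\delta$.

Let $\cL_0$ be the span of the functions $\bar F(x,t)\beta(t)$, where $F\in\cK$ and $\beta$ is a bounded Borel function on $U$. Multiplying Eq.~\eqref{eq:crit} by $\beta(t)/\mu(t)$ shows that, for $t\in U$, the equation also holds with $F,F_i\in\cL_0$ and $G,G_i\in\cK$. We use this in two ways.

First take $F=\Lambda$ and put $\Gamma_i:=F_i/\Lambda$. For each $G\in\cK$, we obtain $G_i\in\cK$ with
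\begin{equation}\label{eq:gamma}
G(x,s)=\sum_{i=1}^n\Gamma_i(x,t)G_i(t,s)\quad\text{for }s\le t\le x\le t+\delta,\ t\in U.
\end{equation}
The $\Gamma_i$ are bounded and are continuous in $x$. By Lemma~\ref{lem:diag}, $\Gamma_i(x,t)-\Gamma_i(t,t)\to0$ uniformly as $x-t\to0$.

Next let $J'\subseteq J$ be a compact interval of length at most $\delta$, with right endpoint $x_0$. Take $G=K_\omega$ and $x=x_0$ in Eq.~\eqref{eq:gamma}, multiply by $\theta_\omega(s)/(\mu(s)\Lambda(x_0,s))$ and sum over $\omega$. After renaming the variables, the result reads
\[
1=\sum_j\alpha_j(x)F'_j(x,t)\quad\text{for }t\le x\text{ in }U\cap J',
\]
with bounded Borel functions $\alpha_j$ and with $F'_j\in\cL_0$. Multiply this by $K_\omega(x,s)$ and apply Eq.~\eqref{eq:crit} to each term. For each $\omega$ we obtain
\begin{equation}\label{eq:split}
K_\omega(x,s)=\sum_i\alpha_i(x)F_i(x,t)G_i(t,s)\quad\text{for }a\le s\le t\le x,\ \ t,x\in U\cap J',
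\end{equation}
with bounded Borel functions $\alpha_i$, with $F_i\in\cL_0$ and with $G_i\in\cK$.

We will compare $\cK$ with $A\bt N$ for the ideal
\[
N:=\{F(b,\cdot)\,|\,F\in\cK\}\subseteq A.
\]

\begin{lemma}\label{lem:rows}
Let $G\in\cK$ and $r\in J$.
\begin{enumerate}
\item\label{it:rect} The rows of $G|_{[r,b]\times[a,r]}$ span a finite dimensional space, and hence so do its columns.
\item\label{it:zero} The functions in $N$ have no common zero in $U$.
\item\label{it:row} The row $G(r,\cdot)\in C[a,r]$ is the restriction of an element of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items~\eqref{it:rect} and~\eqref{it:row} are clear for $r=b$, so let $r<b$.

\eqref{it:rect} Let $r\le r'<b$. By Eq.~\eqref{eq:gamma}, any finitely many rows with $x\in(r',r'+\delta]$ lie in the span of the $n$ functions $G_i(t,\cdot)|_{[a,r]}$, for a point $t\in U$ slightly larger than $r'$. So all the rows with $x\in(r',r'+\delta]$ span a space of dimension at most $n$. Finitely many such intervals cover $(r,b]$, and the row with $x=r$ is a uniform limit of the others.

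\eqref{it:zero} Let $Z$ be the set of points where some element of $N$ is nonzero. If $s\in U$ and $0\le t-s\le\delta$, then $K_\omega(t,s)\ne0$ for some $\omega$, since $\Lambda(t,s)\neq0$. In particular $U\cap[b-\delta,b]\subseteq Z$. If moreover $t>s$ and $t\in Z$, choose $F\in\cK$ with $F(b,t)\ne0$. Then
\[
\int_s^bF(b,t')c(t')K_\omega(t',s)\,dt'\ne0
\]
for a suitable $c\in A$, and so $s\in Z$. Since $U$ is dense, each point of $U$ is reached in finitely many such steps.

\eqref{it:row} Let $W\subseteq C[a,r]$ be the row space in~\eqref{it:rect}. For $v\in N$ and for $c\in A$ supported in $[r,b]$, the function $\int_r^bv(t)c(t)G(t,\cdot)\,dt\in W$ is the restriction of an element of $N$. If a linear form $\lambda$ on $W$ kills all these functions, then $v(t)\lambda(G(t,\cdot))=0$ for all $v\in N$ and $t\in[r,b]$. Then $\lambda=0$ by~\eqref{it:zero} and continuity. So these functions span $W$.
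\end{proof}

\subsection{Finiteness of the rank}
\label{ss:rank}

Finite rank on the rectangles inside $T$ is weaker than finite rank on $T$, as one sees from an infinite sum of rank one blocks along the diagonal. The next lemma closes this gap, using that $\cK$ is finitely generated.

Let $X\subseteq\RR$ be a bounded Borel set and $X^{(2)}:=\{(x,s)\in X^2\,|\,s\le x\}$. Call a function on $X^{(2)}$ {\bf tame} if it is a finite sum $\sum_ju_j(x)v_j(s)$ with bounded Borel functions $u_j,v_j$. Define the composition $*$ on $X^{(2)}$ by integration over $X\cap[s,x]$. As in Eq.~\eqref{eq:comp}, tame functions are closed under $*$.

\begin{lemma}\label{lem:finite}
Suppose that $p:=\sup X\notin X$. Let $(M_\omega)$ be a finite family of bounded Borel functions on $X^{(2)}$. Let $\cL$ be the smallest space that contains them and is closed under $*$ and under multiplication by tame functions. Assume that, for each $\omega$,
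\begin{enumerate}
\item[(i)] $M_\omega(x,s)$ is the sum of a tame function and a function tending uniformly to $0$ as $s\to p$;
\item[(ii)] $M_\omega(x,s)=\sum_iF_{\omega i}(x,t)G_{\omega i}(t,s)$ for all $s\le t\le x$ in $X$, with finitely many $F_{\omega i},G_{\omega i}\in\cL$.
\end{enumerate}
Then there is $q<p$ such that all elements of $\cL$ are tame on $(X\cap(q,p))^{(2)}$.
\end{lemma}

\begin{proof}
It suffices to prove the conclusion for the $M_\omega$.

\emph{Step 1. The candidate and its error.} For $t\in X$, let $X_t:=X\cap(-\infty,t]$ and let $V_t$ be the span of all the functions $G_{\omega i}(t,\cdot)$ on $X_t$. Let $V$ be the space of bounded functions $w$ on $X$ with $w|_{X_t}\in V_t$ for every $t\in X$. Finitely many independent functions on $X$ remain independent on some $X_t$, and $\dim V_t$ is bounded. So $V$ is a finite dimensional space of Borel functions. Choose a basis $(v_j)$ with nodes $s_j$, and define
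\[
E_\omega(x,s):=M_\omega(x,s)-\sum_jM_\omega(x,s_j)v_j(s)
\]
if $x\ge s_j$ for all $j$, and $E_\omega(x,s):=M_\omega(x,s)$ otherwise. Then $M_\omega-E_\omega$ is tame. Put
\[
\eta(x):=\sup\{|E_\omega(x',s)|\,:\,\omega\text{ arbitrary},\ (x',s)\in X^{(2)},\ x'\ge x\}.
\]
If $\eta(x)=0$ for some $x\in X$, we are done. Suppose that $\eta>0$ on $X$.

\emph{Step 2. Two decompositions of the elements of $\cL$.} Every element of $\cL$ has property~(i), since a composition of bounded functions is $O(p-s)$.

We claim that every element of $\cL$ is also the sum of a tame function and a function that is $O(\eta(x))$. This holds for the $M_\omega$ and is preserved by multiplication by tame functions. If $E=O(\eta(x))$ and $G$ is bounded, then $E*G=O(\eta(x))$. In the other order we have, with integrals taken within $X$,
\[
((u\ot v)*E)(x,s)=u(x)\int_s^pv(t)E(t,s)\,dt-u(x)\int_x^pv(t)E(t,s)\,dt.
\]
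The first term is tame, and the second is $O(\eta(x))$ because $\eta$ is nonincreasing. This proves the claim.

\emph{Step 3. Rescaling the error.} By the definition of $\eta$, there are an index $\omega$ and pairs $(x_k,r_k)\in X^{(2)}$ with $x_k\to p$ such that the functions $w_k:=E_\omega(x_k,\cdot)/\eta(x_k)$ on $X_{x_k}$ satisfy
\begin{equation}\label{eq:half}
|w_k|\le1,\qquad|w_k(r_k)|\ge1/2.
\end{equation}
By~(ii), $w_k|_{X_t}\in V_t$ once $x_k\ge t$. By a diagonal argument we may assume that $w_k$ converges uniformly on each $X_t$. The limit lies in $V$ and vanishes at the nodes, so it is zero. In particular $r_k\to p$.

\emph{Step 4. The contradiction.} Decompose each $G_{\omega i}$ as in~(i). Pass to a subsequence such that $r_k$ increases and the finitely many right factors of the tame parts converge along $r_k$. Given $\vep>0$, there is then an index $m$ such that the functions
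\[
e_i(t):=G_{\omega i}(t,t)-G_{\omega i}(t,r_m)
\]
satisfy $|e_i|\le\vep$ on $X':=\{r_k\,|\,k\ge m\}$. For $t\in X'$ and $x\ge t$, (ii) gives
\[
M_\omega(x,t)=M_\omega(x,r_m)+\sum_iF_{\omega i}(x,t)e_i(t).
\]
Write each $F_{\omega i}$ as a tame function plus $O(\eta(x))$, independently of $\vep$. Let $Z$ be the finite dimensional space of bounded functions on $X'$ spanned by $1$, the $v_j$, and the products of the $e_i$ with the right factors of these tame functions. Taking $x=x_k$, we find $z_k\in Z$ with
\[
|w_k-z_k|\le C\vep\quad\text{on }X'\cap X_{x_k},
\]
where $C$ does not depend on $k$ or $\vep$. The unit sphere of $Z$ is compact, so there is $t\in X$ with $\sup_{X'}|z|\le2\sup_{X'\cap X_t}|z|$ for all $z\in Z$. Since $w_k\to0$ uniformly on $X_t$, we get $\limsup_k\sup_{X'}|z_k|\le2C\vep$. Hence $\limsup_k|w_k(r_k)|\le3C\vep$, which contradicts Eq.~\eqref{eq:half} for small $\vep$.
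\end{proof}

The substitution $M(x,s)\mapsto M(-s,-x)$ reverses $*$ and preserves tameness and the form of~(ii). So the lemma also holds at a left endpoint $p=\inf X\notin X$, with $x\to p$ in~(i).

\begin{prop}\label{pp:rank}
Each $K_\omega$ lies in $A\bt N$.
\end{prop}

\begin{proof}
Fix $\omega$. Call a nondegenerate compact interval $J'\subseteq J$ \emph{good} if $K_\omega$ agrees with an element of $C(J')\ot N$ on $\{(x,s)\in T\,|\,x\in J'\}$. If $[q,p]$ and $[p,q']$ are good, with elements $K^-$ and $K^+$, then their union is good, with the element
\[
K^-(\min(x,p),s)+K^+(\max(x,p),s)-K^-(p,s).
\]
By compactness, it suffices to find a good interval ending at each $p>a$ and a good interval starting at each $p<b$.

Let $X$ be $U\cap(q,p)$ or $U\cap(p,q)$, where $q\in J$ and $0<|p-q|\le\delta$. We apply Lemma~\ref{lem:finite}, or its reflection, to the family $(\bar K_\nu\,|\,\nu\in\Omega)$. Every $F\in\cK$ satisfies $F(x,t)=0$ for $t\notin U$, so
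\[
\overline{F*G}(x,s)=\int_{U\cap[s,x]}\bar F(x,t)\mu(t)\bar G(t,s)\,dt.
\]
Hence $\cL$ contains $\bar F$ for all $F\in\cK$. Hypothesis~(i) follows from Lemma~\ref{lem:diag}.\eqref{it:near}, and~(ii) is Eq.~\eqref{eq:split} divided by $\mu(s)$. Therefore, after moving $q$ closer to $p$, all $\bar F$ are tame on $X^{(2)}$.

Given finitely many functions on $X$, we can move $q$ still closer so that every linear relation among them that holds near $p$ holds on $X$. A basis of their span is then independent on every neighborhood of $p$ in $X$. We use this in both cases below.

\emph{Case 1: $X=U\cap(q,p)$.} Now Eq.~\eqref{eq:split} takes the form
\[
K_\omega(x,s)=\sum_ju_j(x)\sum_i\beta_{ij}(t)G_i(t,s)\quad\text{for }a\le s\le t\le x,\ \ t,x\in X,
\]
where the $\beta_{ij}$ are bounded and the $u_j$ are independent on every neighborhood of $p$. So $g_j(s):=\sum_i\beta_{ij}(t)G_i(t,s)$ does not depend on $t\in X\cap[s,p)$. Let $t\to p$ along a sequence on which all $\beta_{ij}$ converge. Then $g_j$ agrees on $[a,p)$ with a linear combination of the rows $G_i(p,\cdot)$. By Lemma~\ref{lem:rows}.\eqref{it:row}, it is the restriction of an element of $N$.

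Choose $w_j\in N$ whose restrictions to $[a,p)$ form a basis of the span of the $g_j$, with nodes $s_j<p$. Then
\[
K_\omega(x,s)=\sum_jK_\omega(x,s_j)w_j(s)
\]
for all $x\in X$ close to $p$ and all $s\le x$. By the density of $U$ and continuity, some $[q',p]$ is good.

\emph{Case 2: $X=U\cap(p,q)$.} Take $G=K_\omega$ in Eq.~\eqref{eq:gamma}. On $X^{(2)}$ we can write
\[
\bar K_\omega(x,s)=\sum_ju_j(x)v_j(s),\qquad\bar G_i(t,s)=\sum_j\beta_{ij}(t)v_j(s),
\]
where the $\beta_{ij}$ are bounded and the $v_j$ are independent on every neighborhood of $p$. Comparing coefficients gives
\[
u_j(x)=\sum_i\Gamma_i(x,t)\beta_{ij}(t)\quad\text{for }t\le x\text{ in }X.
\]
The right side is continuous in $x\in[t,q]$, so $u_j$ extends continuously to $(p,q]$. Moreover
\[
u_j(x)-u_j(t)=\sum_i\big(\Gamma_i(x,t)-\Gamma_i(t,t)\big)\beta_{ij}(t)
\]
tends to $0$ as $x\to p$, uniformly in $t\le x$. Hence $u_j$ extends continuously to $[p,q]$.

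Let $W\subseteq C[p,q]$ be spanned by the $u_j$ and the columns $K_\omega(\cdot,s)$ with $s\le p$. It is finite dimensional by Lemma~\ref{lem:rows}.\eqref{it:rect}. The columns with $s\notin U$ are zero. So for every $s<q$, the column $K_\omega(\cdot,s)$ agrees on $[\max(s,p),q]$ with an element of $W$. Choose a basis $(w_j)$ of $W$ with nodes $x_j\in(p,q]$. Then
\[
K_\omega(x,s)=\sum_jw_j(x)K_\omega(x_j,s)
\]
for all $x\ge p$ close to $p$ and all $s\le x$. By Lemma~\ref{lem:rows}.\eqref{it:row}, some $[p,q']$ is good.
\end{proof}

\subsection{Characterization of linearizable families}

We can now prove our first main result.

\begin{theorem}\label{thm:main}
Let $J$ be compact and let $K_\Omega$ be a finite family of continuous kernels of full support. Then $K_\Omega$ is linearizable if and only if it is of Rota-Baxter type. In this case every $K_\omega$ has finite rank.
\end{theorem}

\begin{proof}
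One direction is Corollary~\ref{co:rb}. Suppose that the family is linearizable on $J=[a,b]$. By Proposition~\ref{pp:rank}, there is a finitely generated ideal $N_0\subseteq N$ with all $K_\omega\in A\bt N_0$. Then $\cK\subseteq A\bt N_0$, and taking $x=b$ gives $N=N_0$. It remains to prove $A\bt N\subseteq\cK$. Comparing diagonals will then give $N=H$.

The elements of $A\ot N$ whose restriction to $T$ lies in $\cK$ form a submodule $\widetilde\cK$ of the finitely generated $(A\ot A)$-module $A\ot N$. Suppose that it is proper. Then it lies in a maximal submodule. Thus there are a field $\FF\supseteq\RR$, an algebra homomorphism $\phi:A\to\FF$ and a nonzero linear map $\sigma:N\to\FF$ such that
\[
\ell:A\ot N\to\FF,\qquad u\ot v\mapsto\phi(u)\sigma(v),
\]
vanishes on $\widetilde\cK$.

Choose $g\in N$ with $\sigma(g)\ne0$, and generators $f_1,\dots,f_m$ of $N$. All of them are rows at $x=b$ of elements of $\cK$. So Eq.~\eqref{eq:crit} with $x=b$ gives $f_{li}\in N$ and $G_{li}\in\widetilde\cK$ such that
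\[
D_l:=f_l\ot g-\sum_i(f_{li}\ot1)G_{li}\in N\ot N
\]
vanishes on $T$, for $1\le l\le m$.

We first decompose $D_l$. Take a finite dimensional $W\subseteq N$ with $D_l\in W\ot N$. The subspaces $W_s:=\{u\in W\,|\,u=0\text{ on }[s,b]\}$ form a chain. Choose a basis $(u_j)$ of $W$ such that each $W_s$ is spanned by a part of it, and write $D_l=\sum_ju_j\ot v_j$. Since $D_l(\cdot,s)\in W_s$, the condition $v_j(s)\ne0$ implies $u_j\in W_s$. Thus each $D_l$ is a sum of tensors $u\ot v\in N\ot N$ such that $v\ne0$ and $u$ vanishes on $[r_v,b]$, where $r_v:=\min\operatorname{supp}v<b$.

Let $r$ be the largest of the numbers $r_v$ with $\sigma(v)\ne0$ that occur in these finitely many sums, or $r=a$ if there is none. We claim that $\phi$ kills each $c\in A$ that vanishes on $[r,b]$. This is clear if $r=a$. Otherwise $r=r_v$ with $\sigma(v)\neq 0$. Then $c\ot v$ vanishes on $T$ and so lies in $\widetilde\cK$, giving $\phi(c)\sigma(v)=0$. Therefore $\phi$ factors through $A':=C[r,b]$.

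The ideal $N':=N|_{[r,b]}$ of $A'$ is finitely generated. Its annihilator is zero by Lemma~\ref{lem:rows}.\eqref{it:zero}. So its localization at each prime is nonzero, and Nakayama's lemma gives $N'\ot_{A'}\FF\ne0$. Hence there is a nonzero linear map $\tau:N\to\FF$ that kills the functions vanishing on $[r,b]$ and satisfies $\tau(cu)=\phi(c)\tau(u)$ for $c\in A$ and $u\in N$.

Apply the linear map $u\ot v\mapsto\tau(u)\sigma(v)$ to $D_l$. By the choice of $r$, it kills each tensor in the above decomposition. So
\[
0=\tau(f_l)\sigma(g)-\sum_i\tau(f_{li})\ell(G_{li})=\tau(f_l)\sigma(g).
\]
Thus $\tau(f_l)=0$ for all $l$ and $\tau=0$, a contradiction.
\end{proof}

The theorem also describes what can be gained from finitely many auxiliary operators.

\begin{coro}
A finite family of kernels on a compact interval is contained in a finite linearizable family of full support if and only if all its members have finite rank.
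\end{coro}

\begin{proof}
Necessity follows from Theorem~\ref{thm:main}. For sufficiency, adjoin the kernel $1$. The kernel algebra becomes $A\bt A$.
\end{proof}

We next prove the converse of Example~\ref{ex:sep} for a single kernel. We use the following units theorem, which goes back to Rosenlicht~\cite{Ro} and is stated in this form in~\cite{Ja}. \emph{If $R$ and $S$ are reduced commutative algebras with connected spectra over an algebraically closed field, then every unit in their tensor product over this field has the form $u\ot v$ with units $u\in R$ and $v\in S$.}

\begin{theorem}\label{thm:sep}
Let $J$ be open or compact, and let $K$ be a continuous kernel of full support. Then $K$ is strictly linearizable if and only if $K(x,t)=k(x)g(t)$ on $T$ for some $k,g\in C(J)$ with $k$ zero free.
\end{theorem}

\begin{proof}
Sufficiency is Example~\ref{ex:sep}. For necessity, put $h(t):=K(t,t)$ and first let $J=[a,b]$. By Theorem~\ref{thm:main} and Proposition~\ref{pp:crit}.\eqref{it:crit2}, we have $(A\ot A)K=A\bt(h)$. So there are $L,R\in A\bt A$ with $K=L\cdot(1\ot h)$ and $1\ot h=RK$. Since $h\ne0$ on a dense set, we obtain $L(t,t)=1$ and $RL=1$ on $T$.

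For each $t$, the restriction of $L$ to $[t,b]\times[a,t]$ is therefore a unit of $C([t,b],\CC)\ot_\CC C([a,t],\CC)$. Both factors are reduced and have no nontrivial idempotents. By the units theorem this restriction has rank one, whence $L(x,a)=L(x,t)L(t,a)$. The function $k:=L(\cdot,a)$ is zero free and $K(x,t)=k(x)h(t)/k(t)$.

If $J$ is open, then Lemma~\ref{lem:diag}.\eqref{it:dom} on the compact subintervals with endpoint $a$ shows that $h\ne0$ on a dense set. So the first part applies on each of them. The kernel $L$ is determined by $K$, and $k(a)=1$. Hence the resulting functions $k$ fit together.
\end{proof}

\section{Analytic Volterra equations and their linearity}
\label{sec:an}

In this section we first show how to recover a phantom operator from an operator with an analytic kernel of finite rank. We then combine this with Theorem~\ref{thm:main} to classify the analytic families. Let $I$ be an open interval containing $a$, and let $\cO$ be the algebra of analytic functions on $I$.

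\subsection{Construction of phantom operators}

We start with a local fact.

\begin{lemma}\label{lem:euler}
Let $W\subseteq\cO$ have finite dimension $r\geq 1$ and let $z\in I$. On a neighborhood of $z$, there is a linear differential operator $D_z$ of order less than $r$, with analytic coefficients, which sends each $k\in W$ to the constant function $k(z)$.
\end{lemma}

\begin{proof}
Choose a basis $e_1,\dots,e_r$ of $W$ with distinct orders of vanishing $n_1,\dots,n_r$ at $z$, and let $\vartheta:=(x-z)\,d/dx$. The function $\vartheta^j(e_i)/e_i$ is analytic near $z$ and has the value $n_i^j$ at $z$. The function $e_i(z)/e_i$ is also analytic near $z$, being zero if $n_i>0$. Since the Vandermonde matrix $(n_i^j)$ is invertible, the system
\[
\sum_{j=0}^{r-1}d_j\,\frac{\vartheta^j(e_i)}{e_i}=\frac{e_i(z)}{e_i},\qquad1\le i\le r,
\]
has an analytic solution $(d_j)$ near $z$. Take $D_z:=\sum_jd_j\vartheta^j$.
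\end{proof}

\begin{prop}\label{pp:gen}
Let $L\in\cO\ot\cO$ satisfy $L(t,t)=1$, and let $h\in\cO$ be a nonzero function whose zeros have bounded order. Then $1\ot h$ lies in the kernel algebra $\cK$ of $L(x,t)h(t)$ on $I$.
\end{prop}

\begin{proof}
Write $L=\sum_{i=1}^rk_i\ot l_i$ with $k_i,l_i\in\cO$, and put $\cA:=C^\infty(I)$. The elements $F\in\cA\ot\cA$ for which $F(x,t)h(t)$ restricts to an element of $\cK$ form an ideal $\mathfrak a$. It contains $L$. For each $c\in\cA$ it also contains
\begin{equation}\label{eq:Lc}
\int_s^xL(x,t)c(t)h(t)L(t,s)\,dt=\sum_{i,j}k_i(x)\big(\Phi_{ij}(x)-\Phi_{ij}(s)\big)l_j(s),
\end{equation}
where $\Phi_{ij}'=chl_ik_j$. We must show that $1\in\mathfrak a$.

Suppose not. Then there are a field $\FF\supseteq\RR$ and algebra homomorphisms $\phi,\psi:\cA\to\FF$ such that $f\ot g\mapsto\phi(f)\psi(g)$ kills $\mathfrak a$. Extend $\phi$, $\psi$ and the derivative $\FF$-linearly to $\cA_\FF:=\FF\ot\cA$, and put
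\[
u:=\sum_i\phi(k_i)l_i\in\cA_\FF,\qquad v:=\sum_j\psi(l_j)k_j\in\cA_\FF.
\]
From $\sum_ik_il_i=1$ and $L\in\mathfrak a$, we obtain $\phi(u)=\psi(v)=1$ and $\psi(u)=\phi(v)=0$.

\emph{Step 1. We have $\phi(v^{(n)})=0$ for all $n\ge0$.} The derivative on $\cA_\FF$ is surjective with kernel $\FF$. So $\lambda(f'):=\phi(f)-\psi(f)$ defines an $\FF$-linear form on $\cA_\FF$. By Eq.~\eqref{eq:Lc}, the ideal
\[
\mathfrak b:=\{w\in\cA_\FF\,|\,\lambda(cw)=0\text{ for all }c\in\cA_\FF\}
\]
contains $huv$. Let $w\in\mathfrak b$. Since $(cw^2)'$ is a multiple of $w$, we have $\phi(c)\phi(w)^2=\psi(c)\psi(w)^2$ for all $c$. Taking $c=u$ and $c=v$ gives $\phi(w)=\psi(w)=0$. Then
\[
\lambda(cw')=\phi(cw)-\psi(cw)-\lambda(c'w)=0,
\]
so $w'\in\mathfrak b$. Consequently $huv$ is killed by the Taylor homomorphism of differential algebra,
\[
\hat\phi:\cA_\FF\to\FF[[\zeta]],\qquad f\mapsto\sum_{n\geq 0}\phi(f^{(n)})\frac{\zeta^n}{n!}.
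\]
Now $\hat\phi(u)\ne0$ since $\phi(u)=1$. Also $\hat\phi(h)\ne0$, since $\sum_{n\le m}(h^{(n)})^2$ is a unit of $\cA$ for some $m$. As $\FF[[\zeta]]$ is a domain, $\hat\phi(v)=0$.

\emph{Step 2. A set on which $\phi$ and $\psi$ are supported.} For each $z\in I$, choose an open interval $I_z\ni z$ on which $L(z,\cdot)$ is zero free and on which Lemma~\ref{lem:euler} holds for the span of the $k_j$. Choose an increasing sequence $(p_n)_{n\in\ZZ}$ tending to the two ends of $I$, such that each $[p_n,p_{n+2}]$ lies in some $I_z$. Consider the three sets
\[
I\setminus\bigcup_{n\equiv e\ (\mathrm{mod}\ 3)}(p_n,p_{n+1}),\qquad e=0,1,2.
\]
Any two of them cover $I$, so their vanishing ideals in $\cA$ have pairwise zero products. Each of the prime ideals $\ker\phi$ and $\ker\psi$ therefore contains at least two of the three ideals. Hence for one of the sets, say $X$, both $\phi(f)$ and $\psi(f)$ depend only on $f|_X$. This $X$ is a locally finite union of compact intervals $X_m\subseteq I_{z_m}$, separated by open gaps.

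\emph{Step 3. If $\rho\in\cA$ is constant on each $X_m$, then $\phi(\rho)=\psi(\rho)$.} The elements $u$ and $v$ of $\FF\ot\cO$ are nonzero. Expanding them in an $\RR$-basis of $\FF$, we see that they have only isolated zeros as functions $I\to\FF$. Choose $t_0\in I$ with $u(t_0)v(t_0)\ne0$.

Let $M(t)$ be the matrix $(l_i(t)k_j(t))_{i,j}$. As $c$ runs over the smooth functions with compact support in one gap, the integrals $\int chM\,dt$ fill the span of all $M(t)$, $t\in I$. Indeed, a linear form that kills these integrals kills $h(t)M(t)$ on the gap, and hence kills all $M(t)$ by analyticity. Choosing $c$ gap by gap, we find $c\in\cA$ vanishing on $X$, and a primitive $\Phi$ of $chM$, such that $\Phi=\rho M(t_0)$ on $X$. Since the element~\eqref{eq:Lc} lies in $\mathfrak a$, we obtain
\[
\big(\phi(\rho)-\psi(\rho)\big)u(t_0)v(t_0)=0.
\]

\emph{Step 4. The contradiction.} By cutting off in the gaps, choose a differential operator $D$ of order less than $r$, with coefficients in $\cA$, that agrees with $D_{z_m}$ on each $X_m$. Then $\rho_j:=Dk_j$ equals the constant $k_j(z_m)$ on $X_m$. By Steps~1 and~3,
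\[
0=\phi(Dv)=\sum_j\psi(l_j)\phi(\rho_j)=\psi\Big(\sum_j\rho_jl_j\Big).
\]
But $\sum_j\rho_jl_j$ equals $L(z_m,\cdot)$ on $X_m$, and so it is zero free on $X$. Some multiple of it in $\cA$ then equals $1$ on $X$. Thus its image under $\psi$ is nonzero, a contradiction.
\end{proof}

\subsection{Operator linearity of analytic Volterra equations}

We arrive at our second main result.

\begin{theorem}\label{thm:an}
Let $K_\Omega$ be a finite family of analytic functions on $I^2$, not all zero. The following statements are equivalent.
\begin{enumerate}
\item\label{it:an1} The family is linearizable on every compact subinterval of $I$ with endpoint $a$.
\item\label{it:an2} There are $h\in\cO$ and $L_\omega\in\cO\ot\cO$ such that $K_\omega(x,t)=L_\omega(x,t)h(t)$ for all $\omega$, and the functions $L_\omega(t,t)$ have no common zero in $I$.
\end{enumerate}
If they hold and the zeros of $h$ have bounded order, then the family is of Rota-Baxter type on $I$, and hence is linearizable on $I$.
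\end{theorem}

\begin{proof}
Suppose that~\eqref{it:an2} holds and that the zeros of $h$ have bounded order. Put
\[
L(x,t):=\frac{\sum_\omega L_\omega(x,t)L_\omega(t,t)}{\sum_\omega L_\omega(t,t)^2}.
\]
Then $L(t,t)=1$ and $L(x,t)h(t)\in\cK$. Proposition~\ref{pp:gen} gives $1\ot h\in\cK$. Thus $\cK=A\bt(h)$ and $H=(h)$, proving the last assertion. Without the bound on the zeros, apply this to the relatively compact open subintervals of $I$ containing $a$. This proves that~\eqref{it:an2} implies~\eqref{it:an1}.

Now assume~\eqref{it:an1}. By analyticity the family has full support on each compact subinterval with endpoint $a$. By Theorem~\ref{thm:main}, the minors $\det(K_\omega(x_i,t_j))$ of some fixed size vanish on an open set, and hence vanish identically. So $K_\omega=\sum_ju_j\ot v_j$ on $I^2$, with $u_j,v_j\in\cO$ and the $u_j$ linearly independent.

By Lemma~\ref{lem:diag}.\eqref{it:dom}, not all $h_\omega$ are zero. The Weierstrass theorem on prescribed zeros gives $h\in\cO$ whose order at each point is the minimum of the orders of the $h_\omega$. Locally we have $\mu\le C|h|$.

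Let $p\in I$, say with $p\ge a$, and choose $p<q<b$ in $I$. The $u_j$ are independent on $[q,b]$, so each $v_j$ is a linear combination of rows $K_\omega(x,\cdot)$ with $x\in[q,b]$. By Lemma~\ref{lem:diag}.\eqref{it:dom}, $|v_j|\le C|h|$ on $[p,q]$. Hence $v_j/h$ is analytic at $p$. The case $p<a$ is symmetric. So $L_\omega:=\sum_ju_j\ot(v_j/h)$ lies in $\cO\ot\cO$, and the functions $L_\omega(t,t)=h_\omega(t)/h(t)$ have no common zero.
\end{proof}

For convolution kernels we need not assume analyticity. An {\bf exponential polynomial} is a solution of a nonzero homogeneous linear differential equation with constant coefficients.

\begin{coro}\label{co:conv}
Let $\kappa\in C[0,\infty)$ be nonzero and let $a=0$. The kernel $\kappa(x-t)$ is linearizable on every interval $[0,b]$ if and only if $\kappa$ is an exponential polynomial and $\kappa(0)\ne0$.
\end{coro}

\begin{proof}
The translates of an exponential polynomial span a finite dimensional subspace of the analytic functions on $\RR$. So sufficiency follows from Theorem~\ref{thm:an} with $h=1$.

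Conversely, Lemma~\ref{lem:diag}.\eqref{it:dom} gives $\kappa(0)\ne0$, so the kernel has full support. By Theorem~\ref{thm:main} on $[0,2c]$, the translates $\kappa(\cdot+\zeta)$ with $0\le\zeta\le c$ span a finite dimensional subspace $W$ of $C[0,c]$. We finish by the standard argument for the Levi-Civita functional equation. The functions $\int\kappa(\cdot+\zeta)\varphi(\zeta)\,d\zeta$ with $\varphi\in C_c^\infty(0,c)$ fill $W$. They are smooth, and their derivatives have the same form. So $W$ is stable under differentiation, and $\kappa$ is an exponential polynomial on $[0,c]$ for every $c$.
\end{proof}

\begin{exam}
\begin{enumerate}
\item The kernels $\cos(x-t)$ and $(1+x-t)^n$ are linearizable on $\RR$. The latter has rank $n+1$. For $K=1+d$ with $d:=x-t$, we have $K*K=d+d^2+d^3/6$, and so $1=(1+5d+d^2)K-6\,K*K$. With $P:=P_K$, the usual integral $Q(f)(x):=\int_a^xf(t)\,dt$ is therefore
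\[
Q(f)=(1+5x+x^2)P(f)-(5+2x)P(xf)+P(x^2f)-6P(P(f)).
\]
From $K(x,s)=K(t,s)+(x-t)$ we then get the operator linear form
\[
P(f)P(g)=P(fP(g))+P(gP(f))+xP(w)-P(xw),\qquad w:=fQ(g)+gQ(f).
\]
By Theorem~\ref{thm:sep}, this kernel is not strictly linearizable.
\item The kernel $e^{xt}$ is not linearizable, since its rank is infinite. The kernels $x-t$ and $\sin(x-t)$ have rank two, but are not linearizable since they vanish on the diagonal. With $a=0$, the separable kernel $K(x,t)=x$ is not linearizable by Lemma~\ref{lem:diag}.\eqref{it:dom}.
\end{enumerate}
\end{exam}

The next example shows that neither analyticity nor the bound on the zeros can be dropped from Theorem~\ref{thm:an}.

\begin{exam}\label{ex:flat}
We first make an observation. Suppose that
\[
\frac1{1+\xi-\zeta}=R(\xi,\zeta)+O(\xi^m)\quad\text{for }0<\zeta\le\xi\to0,
\]
where $R$ is a sum of fewer than $n$ products $u(\xi)v(\zeta)$. Then $m\le n(n-1)$. Indeed, evaluate at $\xi_i=(n+i)\vep$ and $\zeta_j=j\vep$ for $1\le i,j\le n$. The determinant of the left side is a Cauchy determinant, asymptotic to a nonzero multiple of $\vep^{n(n-1)}$. The determinant of the right side is $O(\vep^m)$.

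Now let $a=0$ and $K(x,t)=L(x,t)h(t)$, where $L(x,t):=1+k(x)-k(t)$. By Eq.~\eqref{eq:form}, each $G\in\cK$ satisfies, locally uniformly for $0\le s\le t$,
\[
G(t,s)=\Big(R_G(t,s)L(t,s)+O\Big(\int_s^t|h|\Big)\Big)h(s)
\]
with $R_G\in A\ot A$. Suppose that $K$ is linearizable, and let $z\ge0$ be a point with $h$ zero free on some $(z,z+\vep)$. In Eq.~\eqref{eq:crit} for $F=G=K$, fix $x$ slightly larger than $z$ and divide by $K(x,t)K(x,s)L(t,s)$. We obtain
\[
\frac1{L(t,s)}=R_z(t,s)+O\Big(\int_z^t|h|\Big)\quad\text{for }z<s\le t\to z,
\]
where $R_z$ is a sum of products $u(t)v(s)$ whose number is bounded independently of $z$. This contradicts the observation in each of the following cases.
\begin{enumerate}
\item On $[0,1/2]$, take $h=1$ and $k(x)=1/\log(1/x)$ with $k(0)=0$. With $z=0$ and $\xi=k(t)$, the error is $O(e^{-1/\xi})$. So a continuous kernel of rank two with $K(t,t)=1$ need not be linearizable.
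\item On $[0,1]$, take $k(x)=x$ and $h(t)=e^{-1/t}$ with $h(0)=0$, and $z=0$. So the criterion in Theorem~\ref{thm:an} fails for smooth kernels.
\item On $\RR$, take $k(x)=x$ and an analytic $h$ with a zero of order $m$ at each positive integer $m$. Take $z=m$ large. This kernel is linearizable on every compact interval with endpoint $0$, but not on $\RR$.
\end{enumerate}
\end{exam}

Finally, both hypotheses on the family in Theorem~\ref{thm:main} are needed.

\begin{exam}
\begin{enumerate}
\item \emph{Full support.} Write $y_+:=\max(y,0)$. On $J=[0,3]$, put $h(t):=(1-t)_+$, and let $\chi$ be the indicator function of $\{(x,t)\in T\,|\,x\le2\text{ or }t\le x-2\}$. The kernel
\[
K(x,t):=\big(\min(1,(2-x)_+)+(x-2)_+(x-2-t)\big)\chi(x,t)h(t)
\]
is continuous. Its rows with $2<x<3$ are linearly independent on $[0,1]$, so its rank is infinite.

Every $G\in\cK$ has the form $R_G(x,t)\chi(x,t)h(t)$ with $R_G\in A\ot A$ and $R_G(2,\cdot)=0$. Indeed, we can take
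\[
R_{F*G}(x,s)=\int_s^{e(x)}R_F(x,t)h(t)R_G(t,s)\,dt,
\]
where $e(x)=x$ for $x\le2$ and $e(x)=x-2$ for $x>2$. The jump of $e$ is harmless since $R_F(2,\cdot)=0$. If $F(x,t)\ne0$ and $s\le t$, then $K(t,s)=h(s)$ and $\chi(x,s)=1$. Thus $F(x,t)G(x,s)=R_G(x,s)F(x,t)K(t,s)$, and $K$ is linearizable by Proposition~\ref{pp:crit}.

\item \emph{Finiteness.} On $J=[0,1]$, put $\lambda(t):=\log(e/t)$. Consider the family consisting of $1$ and all kernels $u(x)v(t)$, extended by zero at $t=0$, where $u,v\in C(0,1]$ satisfy $u=O(\lambda^\beta)$ and $v=O(\lambda^{-\alpha})$ for some $0<\beta<\alpha$. These kernels and $A\bt A$ span a space that is closed under pointwise products. It is also closed under $*$, by Eq.~\eqref{eq:comp} with $\Phi(t)=O(\sqrt t)$. So it is $\cK$.

For $G\in A\bt A$, Eq.~\eqref{eq:crit} holds as in Corollary~\ref{co:rb}. For $G=u\ot v$ as above, choose $\gamma\in(\beta,\alpha)$ and write
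\[
F(x,t)G(x,s)=\big(F(x,t)u(x)\lambda(t)^{-\gamma}\big)\big(\lambda(t)^\gamma v(s)\big).
\]
So the family is linearizable, and it has full support. However, its member $\lambda(x)\lambda(t)^{-2}$ is not in $A\bt A$. Otherwise $\lambda$ would agree on each $[t,1]$ with an element of a fixed finite dimensional subspace of $A$. That element would be the same for all small $t$, and $\lambda$ would be bounded.
\end{enumerate}
\end{exam}

\end{document}
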